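\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\hC}{\widehat C}
\newcommand{\tK}{\widetilde K}
\newcommand{\bfa}{\boldsymbol a}
\newcommand{\bfc}{\boldsymbol c}
\newcommand{\zero}{\mathbf 0}
\newcommand{\vir}[1]{[#1]^{\mathrm{vir}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\DRL}{DRL}
\DeclareMathOperator{\CH}{CH}
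\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the correlated double ramification cycle formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N35; 14H10; 14H40}
\keywords{Double ramification cycle, correlated invariants, roots of line bundles}

\begin{document}

\begin{abstract}
Blomme and Carocci refined Pixton's formula with target variety so as to record the correlator of a rubber map, which is a torsion point of the Albanese variety. We give a short derivation of their formula from the universal double ramification formula. Abel's theorem and one dimension count take the place of logarithmic abelian varieties, their Weil pairing and logarithmic Abel--Jacobi theory. We also rewrite the answer as Pixton's usual sum, with one extra factor for each weighting.
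\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Setting and goal}

Let $X$ be a smooth complex projective variety, with Albanese map $\alb\colon X\to A$. Chow groups have rational coefficients.

\subsubsection{The DR-cycle with target}
Fix a genus $g$, a class $\beta\in H_2(X,\ZZ)$ and integers $\bfa=(a_1,\dots,a_n)$ of sum zero, with $n\geq1$. Zero entries are allowed and stand for interior markings. We write $\M$ for the moduli space of $n$-pointed stable maps $f\colon C\to X$ of genus $g$ and class $\beta$, and $R\M$ for that of rubber maps to $X\times\PP^1$ with contact orders $\bfa$. The double ramification (DR) cycle is the image of $\vir{R\M}$ under $\epsilon\colon R\M\to\M$. It is computed by Pixton's formula \cite{JPPZ}, which is an instance of the universal formula of \cite{BHPSS}.

\subsubsection{Correlators}
Suppose that $\delta\geq 1$ divides every $a_i$. The \emph{correlator} of \cite{BC1} is
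\[\kappa(f)=\sum_i\frac{a_i}{\delta}\,\alb f(p_i)\in A.\]
On $R\M$ it takes values in the finite group $A[\delta]$ (see Section~\ref{sec-closure}), so its level sets $R\M^\theta$ are open and closed. Put
\[\DR^\theta=\epsilon_*\vir{R\M^\theta},\qquad
\underline{\DR}=\sum_\theta\DR^\theta\cdot(\theta)\ \in\ \CH_*(\M)\otimes\QQ[A].\]
The main theorem of Blomme and Carocci in \cite[Section~6.2]{BC2} is a Pixton formula for these classes. Our goal is a simpler proof of it.

\subsection{Strategy}

The outline is due to \cite{BC2}. On a smooth curve, $\cO(\sum a_ip_i)$ is trivial exactly when $\cO(\sum\frac{a_i}{\delta}p_i)$ is one of the $\delta^{2g}$ roots of $\cO$. One therefore passes to a moduli space of roots, splits it according to the correlator, applies the universal formula to each piece, and pushes forward.

The work lies at the boundary. There \cite{BC2} constructs a Weil pairing on logarithmic abelian varieties, uses the self-duality and the Albanese property of the logarithmic Picard group, and stratifies $\M$ by means of coverings of $X$. The sequel \cite{BCK} also relies on the logarithmic Weil pairing. We use none of these tools, and argue as follows.
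\begin{itemize}
\item The correlator of a root is its \emph{norm}, the sum in $A$ of the points of a divisor representing it. This makes sense for every line bundle on a nodal curve.
\item Roots with a given correlator are counted by applying Abel's theorem on each component of the curve (Proposition~\ref{prop-count}).
\item The DR-cycle of the root is compared with the original one through two equalities between \emph{cycles} in the universal Jacobian. Both are evident over smooth curves, and a dimension count rules out boundary terms (Proposition~\ref{prop-cycles}).
\end{itemize}
Apart from standard intersection theory, we quote three results: the structure of torsion line bundles on twisted curves \cite{Ol,Ch}, the description of rubber maps in \cite{MW}, and the universal DR formula \cite{BHPSS}. All three are also used in \cite{BC2}, and none involves correlators.

Several ingredients have precedents. Holmes and Orecchia \cite{HO} applied the universal formula on moduli of roots, and the functions $\fL$ and $\fP$ below go back to \cite{HO,HMPPS}. The semistable model of a root that we use is that of \cite{CCC}; see \cite{AJ} for the link with twisted curves. Holmes, Politopoulos and Sauvaget \cite{HPS} used such models for square roots, in order to refine the DR-cycle by spin parity. The cancellation at nodes in Lemma~\ref{lem-norm} also occurs in the proof of the Albanese property in \cite{BC2}.

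\subsection{Content of the sections and results}\label{sec-results}

For a nodal curve $C$, we write $\Gamma$ for the dual graph and $C_v$ for the normalized components. An edge is a pair $e=(h,h')$ of half-edges and has a formal length $\ell_e$. Legs do not count as half-edges. A half-edge $h\vdash v$ corresponds to a point $p_h\in C_v$. We set $\ZZ_\delta=\ZZ/\delta\ZZ$, and view a cycle $t\in H_1(\Gamma,\ZZ_\delta)$ as a function on half-edges: $t(h)\in\{0,\dots,\delta-1\}$ is the flow \emph{into} $v$ along $h\vdash v$.

\subsubsection{Monodromy}
Given $f\colon C\to X$, let $K\subset\tK\subset\Pic^0(X)[\delta]$ consist of the bundles which become trivial on $C$, respectively on every $C_v$. In Section~\ref{sec-albanese} we recall that $K$ splits $\M$ into open and closed substacks $\M_K$, and that monodromy along cycles of $\Gamma$ gives a homomorphism
\[\varphi\colon H_1(\Gamma,\ZZ_\delta)\longrightarrow\Hom(\tK,\mu_\delta)=A[\delta]/\tK^\perp .\]
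Let $T_{\varphi(t)}\in\QQ[A]$ be the average of the elements of the coset $\varphi(t)$. The same section introduces the norm.

\subsubsection{Roots}
In Section~\ref{sec-roots} we attach to each root a \emph{type} $t\in H_1(\Gamma,\ZZ_\delta)$. The root will be a line bundle of multidegree $\mathrm T_t$ on a curve with dual graph $\Gamma_t$, where these are defined as follows.

To obtain $\Gamma_t$, insert a vertex on each edge with $t(h)\neq0$, at distance $t(h')\ell_e/\delta$ from the end $h$. Let $\alpha_t$ be the function which is linear on the edges of $\Gamma_t$, vanishes at the vertices of $\Gamma$, and has outgoing slope $-t(h)$ along $h$. The sums of its outgoing slopes form a divisor $\delta\mathrm T_t$. Thus $\mathrm T_t$ equals $1$ at each new vertex and $-\frac1\delta\sum_{h\vdash v}t(h)$ at an old vertex $v$.

Given a graph $\Gamma$, a divisor $\mathrm T$ of degree zero on it and integers $\bfc=(c_1,\dots,c_n)$ of sum zero, a \emph{weighting mod $r$} is a function $w$ from half-edges to $\{0,\dots,r-1\}$ with
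\[w(h)+w(h')\equiv0,\qquad \sum_{p_i\in C_v}c_i+\sum_{h\vdash v}w(h)\equiv\mathrm T(v)\pmod r.\]
Set
\[\fP(\Gamma,\bfc,\mathrm T)=r^{-b_1(\Gamma)}\sum_w\prod_{e=(h,h')}\exp\Big(\frac{w(h)w(h')}2\,\ell_e\Big)\Big|_{r=0}.\]
Here each coefficient is a polynomial in $r$ for large $r$ \cite[Proposition~6]{BHPSS}, and we take its constant term. Finally, let
\begin{equation}\label{eq-LP}
\fP_t=\fP(\Gamma_t,\bfa/\delta,\mathrm T_t),\qquad
\fL_t=\frac1{\delta^2}\sum_{u\in V(\Gamma_t)}\alpha_t(u)\cdot\delta\mathrm T_t(u)=-\sum_{e=(h,h')}\frac{t(h)t(h')}{\delta^2}\,\ell_e .
\end{equation}
In \cite{BC2} every edge is cut into $\delta$ equal parts. The extra vertices lie outside the support of $\mathrm T_t$ and change neither function.

\subsubsection{The correlated DR formula}
At a point of $\M_K$ with invariants $(\Gamma,\tK,\varphi)$, put
\begin{align*}
\mathfrak{DR}_K&=\frac{\delta^{2g-b_1(\Gamma)}}{|\tK^\perp|}\sum_{t\in\ker\varphi}e^{-\frac12\fL_t}\,\fP_t,\\
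\underline{\mathfrak{DR}}_K&=\delta^{2g-b_1(\Gamma)}\sum_{t\in H_1(\Gamma,\ZZ_\delta)}e^{-\frac12\fL_t}\,\fP_t\cdot T_{\varphi(t)} .
\end{align*}
Section~\ref{sec-DR} proves the following theorem of Blomme and Carocci. We write $[\,\cdot\,]_g$ for the part of codimension $g$.

\begin{theom}[\textbf{\ref{theo-main}}]
In each degree, $\mathfrak{DR}_K$ and $\underline{\mathfrak{DR}}_K$ are strict piecewise polynomials on $\M_K$, and
\begin{align}
\DR^0&=\sum_K\Big[e^{\frac12\sum(a_i/\delta)^2\psi_i}\,\mathfrak{DR}_K\Big]_g\cap\vir{\M_K},\label{eq-main0}\\
\underline{\DR}&=\sum_K\Big[e^{\frac12\sum(a_i/\delta)^2\psi_i}\,\underline{\mathfrak{DR}}_K\Big]_g\cap\vir{\M_K}.\label{eq-main}
\end{align}
\end{theom}

The statement in \cite{BC2} has a minus sign in front of the $\psi$-classes. This is a misprint, as the case $\delta=1$ shows; the derivation and the applications given there use the plus sign. That statement also involves a preferred divisor in each tropical torsion class, for which it refers to \cite{BCK,APS}. We have made this choice explicit as $\mathrm T_t$, and discuss it in Remark~\ref{rem-representative}.

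\subsubsection{An explicit form}
In Section~\ref{sec-explicit} we carry out the sum over $t$. The result is Pixton's ordinary formula for $\bfa$, in which each weighting $W$ is multiplied by $T_{\varphi(W\bmod\delta)}$. This section is not needed for the proof of the theorem.

\section{Monodromy and norms in the Albanese variety}\label{sec-albanese}

\subsection{Monodromy}
Let $\Lambda$ be $H_1(X,\ZZ)$ modulo torsion, so that $A=H^0(X,\Omega^1)^*/\Lambda$. We identify $\Lambda/\delta\Lambda$ with $A[\delta]$ by $\lambda\mapsto\lambda/\delta$. Monodromy identifies $\Pic^0(X)[\delta]$ with the dual group $\Hom(\Lambda,\mu_\delta)$, and $\perp$ refers to this duality.

A map $f\colon C\to X$ induces $f_*\colon H_1(C,\ZZ_\delta)\to A[\delta]$, and there is an exact sequence
\[0\to\bigoplus_vH_1(C_v,\ZZ_\delta)\to H_1(C,\ZZ_\delta)\to H_1(\Gamma,\ZZ_\delta)\to0 .\]
With our orientation, a cycle made of chains $\gamma_v$ in $C_v$ lies over $t$ when $\partial\gamma_v\equiv-\sum_{h\vdash v}t(h)p_h$. A torsion bundle on $C_v$ is trivial if and only if its monodromy is. Hence
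\begin{equation}\label{eq-Kperp}
\tK^\perp=f_*\Big(\bigoplus_vH_1(C_v,\ZZ_\delta)\Big),
\end{equation}
and $\varphi\colon H_1(\Gamma,\ZZ_\delta)\to A[\delta]/\tK^\perp$ is the map induced by $f_*$.

Let $\fM$ be the stack of $n$-pointed prestable curves of genus $g$, and $\fM^\circ$ the locus of smooth curves. Let $J\to\fM$ be the smooth separated group of line bundles of multidegree zero. Multiplication $[\delta]\colon J\to J$ is \'etale. For $\chi\in\Pic^0(X)[\delta]$, the bundle $f^*\chi$ is a section over $\M$ of the separated \'etale group $J[\delta]$, so it vanishes on an open and closed set. Thus $K$ is locally constant and $\M=\bigsqcup_K\M_K$.

\subsection{The norm}
Write $\bar f=\alb\circ f$. By Abel's theorem, $\cO(\sum m_jx_j)\mapsto\sum m_j\bar f(x_j)$ is a well-defined homomorphism $\Nm\colon\Pic(C_v)\to A$. On $\Pic(C_v)[\delta]=H_1(C_v,\ZZ_\delta)$ it agrees with $f_*$. For a line bundle $N$ on $C$, of any multidegree, we put
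\[\Nm(N)=\sum_v\Nm(N|_{C_v}).\]

\begin{lem}\label{lem-norm}
\begin{enumerate}
\item For a family of curves with a map to $X$ and a line bundle $N$, the function $\Nm(N)$ is continuous on the base.
\item Suppose that there are integers $s(h)=-s(h')$ such that
\begin{equation}\label{eq-twist}
N|_{C_v}\cong\cO\Big(\sum_{p_i\in C_v}c_ip_i+\sum_{h\vdash v}s(h)p_h\Big)\quad\text{for all }v.
\end{equation}
Then $\Nm(N)=\sum_ic_i\bar f(p_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Work \'etale locally on the base. Write $N$ as a difference of two sufficiently ample bundles and take general sections of these. This gives $N\cong\cO(\sum\pm x_j)$ for sections $x_j$ of the smooth locus, and $\Nm(N)=\sum\pm\bar f(x_j)$ is a morphism to $A$.

(2) The terms of $h$ and $h'$ cancel, because $f(p_h)=f(p_{h'})$.
\end{proof}

\section{Moduli of roots and their correlators}\label{sec-roots}

\subsection{Twisted curves}\label{sec-twisted}
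Let $\widetilde\fM$ be the stack of balanced twisted prestable curves $\cC$ with stabilizer $\mu_\delta$ at every node and no other stack structure. It is smooth. Passing to the coarse curve $C$ gives a proper flat map $\widetilde\fM\to\fM$, which locally is the root stack of order $\delta$ along each branch of the boundary \cite{Ol}. Near a node, the universal curves are
\[\cC=[\{zz'=\tau\}/\mu_\delta],\qquad C=\{xx'=\tau^\delta\},\qquad x=z^\delta,\quad x'=z'^\delta,\]
where $\mu_\delta$ acts with weights $(1,-1)$ and $\tau$ is a local equation of a branch of the boundary.

Let $\fG\to\widetilde\fM$ be the group of $\delta$-torsion line bundles $Q$ on $\cC$, trivialized along $p_1$. By \cite{Ch}, it is finite \'etale of degree $\delta^{2g}$.\footnote{The result is stated there for stable curves. It is local on the base, and one reduces to that case by attaching fixed curves of genus $2$ along local sections. This multiplies the torsion by a constant group.} We write $\rho\colon\fG\to\fM$ for the composite map and for its base changes. It is proper and flat, and over $\fM^\circ$ we have $\fG=J[\delta]$.

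\subsection{The universal root on a prestable curve}
Push the universal bundle $Q$ forward to $C$. Let $\hC\to C$ be the blow-up of this rank one sheaf, that is, the $\operatorname{Proj}$ of its symmetric algebra modulo torsion. Let $\T=\cO_{\hC}(1)$, and let $\pi\colon\hC\to\fG$ be the projection.

Near a node $(h,h')$, let $z$ be the coordinate on the branch $h$. Choose a generator $\sigma$ of $Q$ on the chart with $\sigma^\delta=1$. The group $\mu_\delta$ acts on $\sigma$ by a character. The \emph{type} of $Q$ consists of the integers $t(h),t(h')\in\{0,\dots,\delta-1\}$ for which $z^{t(h)}\sigma$ and $z'^{\,t(h')}\sigma$ are invariant.

\begin{lem}\label{lem-model}
The family $\hC\to\fG$ is prestable. At a point of type $t$, its dual graph with edge lengths is $\Gamma_t$, the multidegree of $\T$ is $\mathrm T_t$, and
\begin{equation}\label{eq-root}
\T^{\otimes\delta}|_{C_v}\cong\cO\Big(-\sum_{h\vdash v}t(h)p_h\Big)\quad\text{for }v\in V(\Gamma).
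\end{equation}
In particular $t\in H_1(\Gamma,\ZZ_\delta)$. Moreover $p_i^*c_1(\T)=0$, and $\pi_*(c_1(\T)^2)$ is the boundary divisor $\fL_t$, where $\ell_e$ stands for the divisor of the smoothing parameter $\tau^\delta$ of the node $e$.
\end{lem}

\begin{proof}
Write $t=t(h)$ and $t'=t(h')$ at a given node. If $t=0$, then $Q$ descends to $C$ and nothing is blown up. Otherwise $t+t'=\delta$, and the push-forward of $Q$ is generated by $z^t\sigma$ and $z'^{\,t'}\sigma$. The quotient of the second generator by the first is $u=\tau^{t'}/x=x'/\tau^t$. With $u'=1/u$, the two charts of $\hC$ are therefore
\[\{xu=\tau^{t'}\}\qquad\text{and}\qquad\{x'u'=\tau^{t}\}.\]
So the node is replaced by a line $E$ on which $\T$ has degree $1$, and the two new edges have lengths $t'\ell_e/\delta$ and $t\ell_e/\delta$.

On these charts $\T^{\otimes\delta}$ is generated by $(z^t\sigma)^\delta=x^t$ and by $x'^{\,t'}$ respectively. Hence $\T^{\otimes\delta}=\cO(-D)$, where the Cartier divisor $D$ has these local equations and is empty elsewhere. This gives \eqref{eq-root} and the multidegree. It also gives $p_i^*c_1(\T)=0$, as $D$ misses the markings. Over $\{\tau=0\}$, the cycle of $D$ is $tt'$ times the family of lines $E$. So in
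\[\pi_*(c_1(\T)^2)=-\tfrac1\delta\,\pi_*(c_1(\T)\cap[D])\]
the divisor $\{\tau=0\}=\ell_e/\delta$ has coefficient $-tt'/\delta$, as in \eqref{eq-LP}.
\end{proof}

\subsection{Counting roots with a given correlator}
Let $\tM=\M\times_\fM\fG$. Over it we have a map $\hC\to C\to X$, and we define
\[\Theta=\Nm(\T)\colon\tM\longrightarrow A .\]

\begin{prop}\label{prop-count}
Fix $f\colon C\to X$ and a twisted curve $\cC$ over $C$. For each $t\in H_1(\Gamma,\ZZ_\delta)$,
\[\sum_{Q\in\Pic(\cC)[\delta]\text{ of type }t}\big(\Theta(f,Q)\big)=\delta^{2g-b_1(\Gamma)}\,T_{\varphi(t)}\quad\text{in }\QQ[A].\]
In particular $\Theta$ takes values in $A[\delta]$ and is locally constant.
\end{prop}

\begin{proof}
The type is a homomorphism $\Pic(\cC)[\delta]\to H_1(\Gamma,\ZZ_\delta)$ with kernel $\Pic(C)[\delta]$. The Jacobian $J(C)$ is an extension of $\prod_v\Pic^0(C_v)$ by a torus of dimension $b_1(\Gamma)$. So $\Pic(C)[\delta]$ has order $\delta^{2g-b_1(\Gamma)}$ and surjects onto $\prod_v\Pic(C_v)[\delta]$. Since $\Pic(\cC)[\delta]$ has order $\delta^{2g}$, every type occurs exactly $\delta^{2g-b_1(\Gamma)}$ times.

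Tensoring $Q$ by $N\in\Pic(C)[\delta]$ replaces $\T$ by $\T\otimes N$ and adds $\Nm(N)$ to $\Theta$. By \eqref{eq-Kperp}, the norm maps $\Pic(C)[\delta]$ onto $\tK^\perp$. Thus, on the roots of type $t$, the values of $\Theta$ are equidistributed in one coset of $\tK^\perp$.

It remains to identify that coset. Lift $t$ to an integral cycle $\tilde t\in H_1(\Gamma,\ZZ)$, write $t(h)=\tilde t(h)+\delta m(h)$, and put $N_v=\T|_{C_v}(\sum_{h\vdash v}m(h)p_h)$. The sum $m(h)+m(h')$ is $1$ if the node is replaced by a line $E$, and $0$ otherwise. Each $E$ is contracted to its node and $\deg\T|_E=1$. Using \eqref{eq-root}, we get
\[\Theta=\sum_v\Nm(N_v),\qquad N_v^{\otimes\delta}\cong\cO\Big(-\sum_{h\vdash v}\tilde t(h)p_h\Big).\]
As $N_v$ has degree zero, $N_v\cong\cO(\partial\Delta_v)$ for a $1$-chain $\Delta_v$ in $C_v$. The divisor $\delta\,\partial\Delta_v+\sum\tilde t(h)p_h$ is principal. By Abel's theorem, it bounds a chain over which all holomorphic forms integrate to zero. Subtracting that chain from $\delta\Delta_v$ gives a chain $\gamma_v$ with
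\[\partial\gamma_v=-\sum_{h\vdash v}\tilde t(h)p_h,\qquad\int_{\gamma_v}\omega=\delta\int_{\Delta_v}\omega\quad\text{for all }\omega\in H^0(C_v,\Omega^1).\]
So $\gamma=\sum\gamma_v$ is a cycle in $C$ lying over $\tilde t$. The point $\Theta\in A$ is represented by the functional $\sum_v\int_{\Delta_v}f^*=\frac1\delta\int_\gamma f^*$ on $H^0(X,\Omega^1)$. Hence $\Theta=\frac1\delta f_*\gamma$, which lies in $\varphi(t)$.

Local constancy now follows from Lemma~\ref{lem-norm}(1).
\end{proof}

\section{The double ramification cycle and its correlated parts}\label{sec-DR}

We use Chow groups of Artin stacks \cite{Kr}, with proper push-forward along morphisms of Deligne--Mumford type \cite[Appendix~B]{BS}, Gysin and virtual pull-backs \cite{Ma}, and their usual compatibilities (see also \cite{HW}). Only open substacks of finite type play a role. The obstruction theory of $\nu\colon\M\to\fM$ gives a virtual pull-back with $\nu^![\fM]=\vir\M$.

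\subsection{The universal DR-cycle}

\subsubsection{Piecewise polynomials}
Let $S\to\fM$ be a family of curves. A \emph{strict piecewise polynomial} $F$ assigns to each point of $S$ a polynomial in the edge lengths of its dual graph. \'Etale locally, the polynomial at a nearby point must be obtained by setting $\ell_e=0$ for the nodes that are smoothed. Such an $F$ acts on Chow groups. The action is multiplicative, and compatible with monomial substitutions of smoothing parameters \cite{HS}. In terms of strata \cite[Section~6]{HMPPS}, it is
\begin{equation}\label{eq-pp}
F\cap\xi=\sum_\Gamma\frac1{|\Aut\Gamma|}\,j_{\Gamma*}\Big(F^\Gamma\big|_{\ell_e=-\psi_h-\psi_{h'}}\cap j_\Gamma^!\,\xi\Big).
\end{equation}
Here $j_\Gamma\colon\fM_\Gamma\to\fM$ is the gluing map. The polynomial $F^\Gamma$ is locally constant on $S\times_\fM\fM_\Gamma$. It is obtained by keeping the monomials of $F$ whose variables are exactly the $\ell_e$ with $e\in E(\Gamma)$, and dividing by $\prod\ell_e$.

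For $F$ on $\tM$, taken with respect to the curve $C$, let $\tr F$ be the sum of its values over the $\delta^{2g}$ roots $Q$. The map $\rho$ is a finite \'etale map followed by a flat universal homeomorphism of degree one. So $\tr F$ is a strict piecewise polynomial on $\M$. For the same reason, $\rho_*(c\cdot\rho^*\xi)=\tr(c)\,\xi$ for every locally constant function $c$, after any base change. Applying this to the coefficients of $F^\Gamma$ in \eqref{eq-pp} gives
\begin{equation}\label{eq-trace}
\rho_*(F\cap\rho^*\xi)=\tr F\cap\xi\qquad\text{for }\xi\in\CH_*(\M).
\end{equation}

\subsubsection{Closure of the Abel--Jacobi section}\label{sec-closure}
Let $\cP\to\fM$ be the relative Picard space in total degree zero. It is smooth and contains $J$ as an open subspace. We denote the zero section, and its base changes, by $\zero$. For $\bfc$ of sum zero, let $Z_{\bfc}\subset\cP$ be the closure of the section $\cO(\sum c_ip_i)$ over $\fM^\circ$. A family of curves with a line bundle $N$ of degree zero defines a map to $\cP$. By definition \cite[Section~3]{BHPSS}, the operational class $\DR^{\mathrm{op}}_{\bfc}(N)$ is intersection with $[Z_{\bfc}]$ along this map.

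\begin{theo}[{\cite[Theorem~7]{BHPSS}}, rewritten using \eqref{eq-pp}]\label{theo-universal}
We have
\[\DR^{\mathrm{op}}_{\bfc}(N)=\Big[\exp\Big(\sum_i\big(\tfrac12c_i^2\psi_i+c_i\,p_i^*c_1(N)\big)-\tfrac12\pi_*\big(c_1(N)^2\big)\Big)\cdot\fP(\Gamma,\bfc,\underline{\deg}\,N)\Big]_g .\]
\end{theo}

We also need the familiar description of limits by twists.

\begin{lem}\label{lem-limit}
Every point $(C,N)$ of $Z_{\bfc}$ satisfies \eqref{eq-twist} for some integers $s(h)=-s(h')$. Moreover, there is a function $\alpha$ on the vertices such that $s(h)$ has the sign of $\alpha(v')-\alpha(v)$ whenever $h\vdash v$ and $h'\vdash v'$.
\end{lem}

\begin{proof}
Choose an arc $\operatorname{Spec}\CC[[\varpi]]\to Z_{\bfc}$ through the point, with smooth generic curve. The bundle $N(-\sum c_ip_i)$ is trivial on the generic fibre. So it is $\cO(B)$ for a Cartier divisor $B=\sum\alpha(v)C_v$. At a node $xx'=\varpi^\lambda$, with $x$ the coordinate on the branch $h$, the divisor $B$ has equation $\varpi^{\alpha(v)}x^{s(h)}$, where $s(h)=(\alpha(v')-\alpha(v))/\lambda$. This is an integer because $B$ is Cartier. Now restrict $B-\alpha(v)\operatorname{div}\varpi$ to $C_v$.
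\end{proof}

Let $\DRL=\M\times_\fM\zero^{-1}(Z_{\bfa})$, a closed substack of $\M$. Lemmas~\ref{lem-limit} and~\ref{lem-norm}(2) give $\delta\kappa=\Nm(\cO)=0$ on it. So it is the disjoint union of the open and closed substacks $\DRL^\theta$ where $\kappa=\theta\in A[\delta]$.

As in \cite[Section~6.1]{BC2}, we use the description of rubber maps and their virtual class due to Marcus and Wise \cite[Section~5]{MW}; see also \cite[Sections~3 and~6]{BHPSS}. There is a proper birational map $\mathbf{Rub}_{\bfa}\to Z_{\bfa}$ with
\[R\M=\M\times_{\cP}\mathbf{Rub}_{\bfa},\qquad\vir{R\M}=\nu^!\zero^![\mathbf{Rub}_{\bfa}].\]
The push-forward of $\vir{R\M}$ to $\DRL$ is therefore $\nu^!\zero^![Z_{\bfa}]$. Hence
\begin{equation}\label{eq-DRtheta}
\DR^\theta\text{ is the image in }\CH_*(\M)\text{ of }\ \nu^!\zero^![Z_{\bfa}]\big|_{\DRL^\theta}.
\end{equation}

\subsection{Comparison with the DR-cycle of the root}
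Let $J_\fG=J\times_\fM\fG$, whose points are triples $(\cC,Q,N)$. Let $Z'\subset J_\fG$ be the closure of the section
\[N=\cO\big(\textstyle\sum\frac{a_i}\delta p_i\big)\otimes Q^{-1}\]
over smooth curves. Besides the projection $\rho\colon J_\fG\to J$, consider
\[q\colon J_\fG\longrightarrow\cP,\qquad(\cC,Q,N)\longmapsto(\hC,\T\otimes N).\]
This is a morphism of Deligne--Mumford type between smooth stacks of the same dimension, so it has a Gysin map $q^!$.

\begin{prop}\label{prop-cycles}
\begin{enumerate}
\item $\rho_*[Z']=[\delta]^*[Z_{\bfa}\cap J]$ as cycles on $J$.
\item $[Z']=q^![Z_{\bfa/\delta}]$ in the Chow group of $q^{-1}(Z_{\bfa/\delta})$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Over $\fM^\circ$, the map $\rho$ identifies $Z'$ with $\{N:N^{\otimes\delta}\cong\cO(\sum a_ip_i)\}$. Since $[\delta]$ is \'etale, $[\delta]^{-1}(Z_{\bfa}\cap J)$ is the reduced closure of this locus. So $\rho$ maps $Z'$ properly and birationally onto it.

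(2) Over smooth curves $q$ is \'etale and the equality is clear. Both classes have dimension $\dim\fG$. By excision, it suffices to show that the part of $q^{-1}(Z_{\bfa/\delta})$ over singular curves has smaller dimension. The stratum of $\fG$ where $C$ has dual graph $\Gamma$ has codimension $|E(\Gamma)|$. We must therefore show that, over each of its points, the fibre
\[\{N\in J(C):(\hC,\T\otimes N)\in Z_{\bfa/\delta}\}\]
has dimension less than $|E(\Gamma)|$, provided that $\Gamma$ has an edge.

\emph{Suppose that $C$ is reducible.} By Lemma~\ref{lem-limit} applied to $\hC$, there are only countably many possibilities for the bundles $N|_{C_v}$. The fibres of $J(C)\to\prod_v\Pic^0(C_v)$ have dimension $b_1(\Gamma)$. So the dimension is at most $b_1(\Gamma)=|E(\Gamma)|-|V(\Gamma)|+1<|E(\Gamma)|$.

\emph{Suppose that $C$ is irreducible and $t\neq0$.} Then $\hC$ contains a line $E$, without markings, whose two nodes lie on the same other component. If the fibre had a point, Lemma~\ref{lem-limit} would express $\deg(\T\otimes N)|_E=1$ as the sum of two integers which are both positive, both negative or both zero. So the fibre is empty.

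\emph{Suppose that $C$ is irreducible and $t=0$.} Then $\hC=C$. Over the open locus of irreducible curves, $\cP=J$ is separated. There the section $\cO(\sum\frac{a_i}\delta p_i)$ is closed, so it equals $Z_{\bfa/\delta}$. The fibre is a single point.
\end{proof}

\subsection{Proof of the correlated formula}

\begin{theo}[Blomme--Carocci]\label{theo-main}
In each degree, $\mathfrak{DR}_K$ and $\underline{\mathfrak{DR}}_K$ are strict piecewise polynomials on $\M_K$, and formulas \eqref{eq-main0} and \eqref{eq-main} hold.
\end{theo}

\begin{proof}
Consider the class $\zeta=\nu^!\zero^![Z']$ on the closed substack $Y=\M\times_\fM\zero^{-1}(Z')$ of $\tM$. Since $[\delta]\circ\zero=\zero$, Proposition~\ref{prop-cycles}(1) shows that $\rho$ maps $Y$ to $\DRL$ and that
\[\rho_*\zeta=\nu^!\zero^![Z_{\bfa}]\quad\text{in }\CH_*(\DRL).\]
At a point of $Y$ we have $(\hC,\T)\in Z_{\bfa/\delta}$. Lemmas~\ref{lem-limit} and~\ref{lem-norm}(2) then give $\Theta=\kappa$ on $Y$. By \eqref{eq-DRtheta}, it follows that
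\[\underline{\DR}=\rho_*\big((\Theta)\cdot\zeta\big),\]
where $(\Theta)$ is the locally constant function $\Theta$, viewed with values in $\QQ[A]$.

The map $q\circ\zero$ classifies $(\hC,\T)$, and $\nu^![\fG]=\rho^*\vir\M$. So by Proposition~\ref{prop-cycles}(2), the image of $\zeta$ in $\CH_*(\tM)$ is $\DR^{\mathrm{op}}_{\bfa/\delta}(\T)\cap\rho^*\vir\M$. The curves $\hC$ and $C$ have the same classes $\psi_i$. Theorem~\ref{theo-universal} and Lemma~\ref{lem-model} now give
\[\underline{\DR}=\rho_*\Big(\Big[e^{\frac12\sum(a_i/\delta)^2\psi_i}\cdot F\Big]_g\cap\rho^*\vir\M\Big),\qquad F=e^{-\frac12\fL_t}\,\fP_t\cdot(\Theta),\]
where $t$ is the type of the root. By Proposition~\ref{prop-count}, the restriction of $\tr F$ to $\M_K$ is $\underline{\mathfrak{DR}}_K$. The latter is therefore a strict piecewise polynomial in each degree, and \eqref{eq-trace} yields \eqref{eq-main}.

Finally, the coefficient of $(0)$ in $T_{\varphi(t)}$ is $1/|\tK^\perp|$ if $t\in\ker\varphi$, and zero otherwise. Taking this coefficient gives $\mathfrak{DR}_K$ and \eqref{eq-main0}.
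\end{proof}

\begin{rem}
The theorem concerns the trivial $\PP^1$-bundle, and \cite{BC2} reaches $\PP(\cO\oplus L)$ with $L\in\Pic^0(X)$ by deformation invariance. One can also repeat the proof above. Choose $L_0\in\Pic^0(X)$ with $L_0^{\otimes\delta}=L$. In the description of rubber maps, the zero section of $J$ over $\M$ is replaced by $f^*L=[\delta]\circ f^*L_0$. Proposition~\ref{prop-cycles} does not involve the section, so the argument applies with $\T\otimes f^*L_0$ in place of $\T$. Multidegrees are unchanged, and the new terms in Theorem~\ref{theo-universal} involve $c_1(L_0)$, which is homologically trivial. So the same formulas hold in rational homology, with $\kappa$ replaced by $\kappa-\Nm(f^*L_0)$.
\end{rem}

\section{An explicit form of the formula}\label{sec-explicit}

Let $R$ be a multiple of $\delta$, and let $W$ be a weighting mod $R$ for $(\Gamma,\bfa,0)$, as in Pixton's ordinary formula. Since $\delta$ divides every $a_i$, the reduction of $W$ mod $\delta$ lies in $H_1(\Gamma,\ZZ_\delta)$. The next statement is analogous to the formula with odd weightings in \cite{HPS}.

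\begin{coro}\label{coro-closed}
We have $\underline{\DR}=\big[e^{\frac12\sum a_i^2\psi_i}\,\mathfrak Q\big]_g\cap\vir\M$, where
\[\mathfrak Q=R^{-b_1(\Gamma)}\sum_WT_{\varphi(W\bmod\delta)}\prod_{e=(h,h')}\exp\Big(\frac{W(h)W(h')}2\,\ell_e\Big)\Big|_{R=0}.\]
Each coefficient is a polynomial in $R$ for large multiples $R$ of $\delta$.
\end{coro}

\begin{proof}
Let $R=\delta r$. The rule $W(h)=\delta w(h)+t(h)$, for $h$ a half-edge of $\Gamma$, is a bijection from weightings mod $r$ for $(\Gamma_t,\bfa/\delta,\mathrm T_t)$ to weightings $W$ that reduce to $t$. Indeed, the conditions at the old vertices correspond. On a subdivided edge, with primes denoting values at $h'$, the condition at the new vertex reads $w+w'=r-1$, that is, $W+W'=R$.

For such an edge, the coefficient of $\ell_e/2$ in the exponent of $e^{-\frac12\fL_t}\fP_t$ is
\[\frac{t'}\delta\,w(w'+1)+\frac t\delta\,w'(w+1)+\frac{tt'}{\delta^2}=\frac{WW'}{\delta^2}.\]
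For any other edge it is $ww'=WW'/\delta^2$ as well. In \eqref{eq-main}, every $\psi_i$ and $\ell_e$ thus comes with a factor $\delta^{-2}$. In codimension $g$ these factors cancel $\delta^{2g}$, and $\delta^{-b_1(\Gamma)}r^{-b_1(\Gamma)}=R^{-b_1(\Gamma)}$.
\end{proof}

\begin{rem}\label{rem-representative}
The expression just found for $e^{-\frac12\fL_t}\fP_t$ is invariant under $(\bfa,t,W)\mapsto(-\bfa,-t,-W)$. So one obtains the same function from the representative $-\mathrm T_{-t}$, which has multiplicity $-1$ at the new vertices. The theorem therefore holds with either sign convention for the preferred divisor.

A remark following the theorem in \cite{BC2} says that any divisor in the linear equivalence class may be used. With the definitions recalled here, this is not so. Take $\delta=2$, and let $\Gamma$ be a loop of length $\ell$ with vertex $v$ and midpoint $u$. The divisors $0$ and $2u-2v$ are linearly equivalent. The linear term of $\fP$ is $-\ell/12$ for both, because the weight on each edge runs over all residues. But $\fL$ is $0$ for the first divisor and $-\ell$ for the second. In our proof, the choice of $\mathrm T_t$ enters in the second case of Proposition~\ref{prop-cycles}(2).
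\end{rem}

\end{document}
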